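# Adaptive lattices in the three-dimensional Ising universality class: Edges, corners and second-order accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Hasenbusch has shown how regions of the improved Blume-Capel model with lattice spacings $a$ and $2a$ can be joined along a plane. Refining the lattice around a finite object also requires edges and corners. We treat these, and an arbitrary number of levels, by conformal perturbation theory. Let $n$ be the number of lattice spacings across a sector. Once edges are present, the planar couplings generically leave an error proportional to $n^{-0.413}$.

We construct local changes of the couplings that suppress the error due to the sector boundaries to any prescribed power of $1/n$. For an error $O(n^{-2})$, five conditions on the faces, two on each type of edge and one on each type of corner are necessary and sufficient. They can be met with ferromagnetic nearest-neighbor couplings, and the bound is uniform in the number of levels. The anisotropy of the bulk lattice limits the exponent to $2.023$.

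We give observables for the tuning. As a benchmark, we derive the slowly decaying corrections seen in the published planar data. The work is analytic, and the numerical values of the new couplings remain to be determined.

## I. Introduction

A simulation of the critical Casimir force between small objects has to resolve the objects and also contain the long-ranged fluctuations around them. A lattice whose spacing grows with the distance from the objects could do both, with a number of sites that is logarithmic in the size of the system.

Hasenbusch [1] constructed the first element of such a lattice for the three-dimensional Ising universality class. He joined two half spaces with spacings $a$ and $2a$ and tuned the relevant perturbation of this defect plane [2,3]. A correction with an exponent close to $0.4$ remained, which he removed empirically with two more couplings. He noted that edges and corners carry irrelevant thermal perturbations, with exponents $0.413$ and $1.413$. He left open which couplings and observables would serve to remove them. We know of no later solution. Work on curved lattices [4,5] concerns meshes of roughly uniform resolution.

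Here we solve this problem for sectors built from cubes. We show that the boundaries can be improved to any order, and we find the minimal set of conditions for second order. The main step is an existence argument. A count of parameters does not show that tuning equations have a solution, since the unwanted amplitudes are of order one at the lattice scale. They are small at a larger scale $w$, however. We cancel them there by weak couplings spread over $w$ lattice spacings, where the equations can be solved perturbatively.

The framework is that of Wegner's scaling fields [6] and Symanzik improvement [7], which has long been applied to boundaries [8]. The operators of a trivial defect are known to be the bulk operators and their transverse derivatives [9]. Conformal perturbation theory has been used to remove cutoff effects on the sphere [10]. Our results are derivations within this framework, not mathematical theorems about the lattice model. The assumptions are listed in Sec. III A.

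Section II defines the lattices, and Sec. III classifies the perturbations at their boundaries. Section IV contains the construction and summarizes the result. Section V gives finite size scaling conditions for the couplings. In Sec. VI we compare with the data of Ref. [1].

## II. The model

The spins take the values $s_x\in\{-1,0,1\}$, and the reduced Hamiltonian is

$$H=-\sum_{\langle xy\rangle}J_{xy}s_xs_y+\sum_x D_x s_x^2 . \tag{1}$$

In the homogeneous model $J_{xy}=\beta$ and $D_x=D$. Leading corrections to scaling vanish at $D^*=0.656(20)$, and $\beta_c(0.655)=0.387721735(25)$ [11]. We take $D=D^*$ in the bulk.

An adaptive lattice is specified by regions $\Omega_0\subset\Omega_1\subset\dots\subset\Omega_K$, the last being the whole system. The region $\Omega_k$ is a union of blocks from a cubic grid of spacing $\ell_k=2^k\ell$. The boundaries $\partial\Omega_k$ and $\partial\Omega_{k+1}$ are at least $\ell_k$ apart. The sector $\Omega_k\setminus\Omega_{k-1}$ is divided into cells of side

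$$a_k=\ell_k/n , \tag{2}$$

with $n$ even. Each cell carries one spin, and cells that share all or part of a face are nearest neighbors. We let $n\to\infty$ at fixed regions.

We require $\partial\Omega_k$ to be a surface. That is, among the eight blocks around any vertex, those in $\Omega_k$ are connected through faces, and so are the others. Up to cubic symmetry there is one such arrangement each for $1,2,3,5,6$ and $7$ fine blocks. For four fine blocks there are three: a square, a star and a path. The square is a face, and the arrangements $2$ and $6$ are the convex and the concave edge. The other six are the types of corner. Nested boxes have only one type of edge and one type of corner.

On a face, Ref. [1] couples each coarse spin to four fine ones with strength $\beta_{1,2}$. The links within the first fine and the first coarse layer are multiplied by $c_{1,b}$ and $c_{2,b}$. At the critical point

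$$\beta_{1,2}=0.185807(6),\qquad c_{1,b}=1.068,\qquad c_{2,b}=0.9234 . \tag{3}$$

We continue face couplings up to the edges by any fixed local rule that respects cubic symmetry. The same rule is used on every level.

Our observables are normalized correlation functions, ratios of partition functions, and free energy differences between positions of objects inside $\Omega_0$. Spins and objects stay at a distance of order $\ell$ from the sector boundaries. A spin in sector $k$ is rescaled by $2^{-k\Delta_\sigma}$, where $\Delta_\sigma$ is the dimension of the spin field $\sigma$. The *error* of an observable is its difference from the value on the homogeneous lattice of spacing $a_0$.

## III. The effective Hamiltonian of the boundaries

### A. Assumptions

We call faces, edges and corners *defects*. Their dimensions are $d_S=2,1,0$. "Even" refers to spin reversal.

**(A1) Spectrum.** Apart from the identity, the even primary operators of dimension below $4$ are the energy $\epsilon$, the stress tensor $T$ and the scalar $\epsilon'$ [12,13]. The two scalars have dimensions

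$$\Delta=1.412625(10),\qquad \Delta'=3.82968(23),$$

and $y_t=3-\Delta$. All three operators occur in $\sigma\times\sigma$. At $D^*$ the leading bulk correction comes from the spin-4 operator, with $\omega_{NR}=2.022665(28)$ [12,14].

**(A2) Fixed point.** For a suitable $\beta_{1,2}$ the face flows to the trivial defect, and its relevant scaling field has a simple zero there. This is the numerical finding of Ref. [1]. Edges and corners between such faces also flow to the trivial defect.

**(A3) Locality.** Long-distance behavior is given by perturbation theory about the fixed point $H^*$ with

$$H_{\rm eff}=H^*+H_{\rm bulk}+\sum_S\sum_j u_j\,a^{p_j}\int_S O_j ,\qquad p_j=\Delta_j-d_S . \tag{4}$$

Here $a$ is the spacing on the fine side of the defect $S$. The $O_j$ are the even bulk operators and their derivatives, of dimension $\Delta_j$, that respect the symmetry of $S$. The scaling fields $u_j$ are smooth functions of the couplings at $S$ and at adjacent defects of higher dimension. A product $u_ju_k\cdots$ contributes at order $n^{-p_j-p_k-\cdots}$. Degenerate exponents can produce powers of $\ln n$, which we suppress in the $O$ symbols.

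**(A4) Lattice operators.** Each even primary is the leading term of some local lattice operator, and slowly varying couplings have a gradient expansion. For $\epsilon$, the diagonal components of $T$, and $\epsilon'$, the lattice operators are familiar. They correspond to changing $\beta$, making the nearest-neighbor couplings anisotropic, and moving along the critical line $\beta_c(D)$.

### B. The operators below second order

The condition $p_j<2$ means $\Delta_j<4$ on a face, $\Delta_j<3$ on an edge and $\Delta_j<2$ at a corner. The identity only adds a constant to the free energy.

On a face with normal coordinate $z$, the symmetry of the square allows

$$\epsilon,\quad \partial_z\epsilon,\quad \partial_z^2\epsilon,\quad \partial_\parallel^2\epsilon,\quad T_{zz},\quad \epsilon'.$$

The tangential trace of $T$ equals $-T_{zz}$. The operator $\partial_\parallel^2\epsilon$ integrates to a term on the edges.

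On an edge only $\epsilon$ and its first derivatives have sufficiently low dimension. The two mirror symmetries of the edge leave only the derivative $\partial_b$ along the bisector. At a corner only $\epsilon$ remains. Table I is therefore complete.

**Table I.** Scaling fields with $p_j<2$.

| Defect | Operator | Field | Exponent $p_j$ |
|---|---|---|---|
| face | $\epsilon$ | $u_0$ | $\Delta-2=-0.587$ |
| face | $\partial_z\epsilon$ | $u_1$ | $\Delta-1=0.413$ |
| face | $T_{zz}$ | $u_T$ | $1$ |
| face | $\partial_z^2\epsilon$ | $u_2$ | $\Delta=1.413$ |
| face | $\epsilon'$ | $u'$ | $\Delta'-2=1.830$ |
| edge | $\epsilon$ | $e_0$ | $\Delta-1=0.413$ |
| edge | $\partial_b\epsilon$ | $e_1$ | $\Delta=1.413$ |
| corner | $\epsilon$ | $v$ | $\Delta=1.413$ |

### C. None of these operators is redundant

Set $a=1$ and normalize $\langle\epsilon(x)\epsilon(0)\rangle=|x|^{-2\Delta}$, and likewise for $\epsilon'$. Different primaries are orthogonal. Integrating the two-point functions over an infinite face gives, to first order,

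$$\delta\langle\epsilon(z)\rangle=-\frac{\pi}{\Delta-1}\left(u_0-u_1\partial_z+u_2\partial_z^2\right)|z|^{2-2\Delta}, \tag{5}$$

$$\delta\langle\epsilon'(z)\rangle=-\frac{\pi u'}{\Delta'-1}\,|z|^{2-2\Delta'} . \tag{6}$$

The integral of $T_{zz}$ generates translations. With a suitable normalization it inserts a layer of thickness $u_T$. It does not affect two spins on the same side of the face. For spins on opposite sides it changes $G=\langle\sigma\sigma\rangle$ by

$$\delta G=u_T\,\frac{\partial G}{\partial|z_1-z_2|}. \tag{7}$$

At distance $r$ from an edge, and at angle $\theta$ from its bisector,

$$\delta\langle\epsilon\rangle=-\frac{\sqrt\pi\,\Gamma(\Delta-\frac12)}{\Gamma(\Delta)}\left[e_0\,r^{1-2\Delta}+(2\Delta-1)\,e_1\,r^{-2\Delta}\cos\theta\right]. \tag{8}$$

At distance $r$ from a corner, $\delta\langle\epsilon\rangle=-v\,r^{-2\Delta}$.

Both $\langle\epsilon\rangle$ and $\langle\epsilon'\rangle$ can be read off from $G$, since they multiply different powers of the separation in $\sigma\times\sigma$. The powers of $z$ in Eq. (5) are distinct, as are the powers of $r$ in Eq. (8). Hence the responses of $G$ to the fields of one defect are linearly independent functions of the two points.

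This carries over to a finite geometry. Place the two points at a distance $\kappa\ell$ from an interior point of the defect and from each other. The field $u_j$ then gives a relative contribution proportional to $(\kappa n)^{-p_j}$. Distant parts of the system are suppressed, relative to this, by a positive power of $\kappa$.

Now suppose $u_0=0$, and let $p$ be the smallest exponent in Table I whose field is nonzero on some defect of the lattice. Choose a defect of the highest dimension that carries such a field. For small fixed $\kappa$, a two-point function near it has an error of exactly the order $n^{-p}$. If $u_0\neq0$, the face is not invisible in the scaling limit at all. Thus **an error $O(n^{-2})$ in all observables requires every field of Table I to vanish.**

## IV. Improving the boundaries

### A. Construction at the critical point

Fix one type of defect, set $a=1$, and let $c=3-d_S$ be its codimension. For an edge or a corner we assume that the adjacent faces have $u_0=0$. We use induction on the exponent $p$, with the following hypothesis.

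> $(I_p)$ There is a family of local couplings with parameters $\lambda$, and a point $\lambda^*$, at which $u_j=0$ for all $p_j<p$. The square matrix $\partial u_j/\partial\lambda$ of these fields is invertible at $\lambda^*$.

For a face, $(I_{\Delta-1})$ is assumption (A2), with $\lambda=\beta_{1,2}$. For edges and corners the hypothesis is initially empty. Assume $(I_p)$, where $p>0$ is the next exponent to be removed, and let $O_i$ be the operators with $p_i=p$.

*Step 1: a weak perturbation.* Choose a smooth function $f\ge0$ of the $c$ transverse coordinates with $\int f=1$. Its support is compact, lies on the fine side and avoids the sector boundaries. It has the symmetry of the defect. Put $f_w(x_\perp)=w^{-c}f(x_\perp/w)$. We want to add

$$\delta H=\sum_i q_i\int d^3x\; f_w(x_\perp)\,O_i(x), \tag{9}$$

with bounded $q_i$ and large $w$.

After integration by parts, Eq. (9) is a slowly varying coupling to primaries, which we realize on the lattice by (A4). This also produces unwanted terms. Consider one with $m\ge1$ factors of $q$ and $s$ gradients, multiplying a primary $\Psi$. Its dimensionless strength at the scale $w$ is of order $w^{3-\Delta_\Psi-mc-s}$. This is $o(w^{-p})$ unless

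$$\Delta_\Psi+mc+s\le p+3 . \tag{10}$$

Only finitely many terms satisfy Eq. (10). We subtract the unwanted ones in order of increasing $m+s$, and at fixed $m+s$ in order of increasing $\Delta_\Psi$. Each subtraction generates only terms that come later in this order, so the procedure ends. The resulting changes of the lattice couplings are $O(w^{-c})$.

*Step 2: the new scaling fields.* At distances much larger than $w$, the defect together with $\delta H$ is a defect of the same type. We compute its fields in units of $w$, writing $\hat u_j=u_jw^{-p_j}$.

By $(I_p)$ we may replace $\lambda$ by the variables

$$x_j=w^{p}\,\hat u_j(\lambda),\qquad p_j<p .$$

For bounded $x_j$ we have $u_j=O(w^{p_j-p})$, so $\lambda\to\lambda^*$ as $w\to\infty$.

All couplings are now small at the scale $w$. Those of the defect, including the relevant one of a face, are $O(w^{-p})$. So is $\delta H$. Those of the bulk and of adjacent defects are irrelevant and decay as powers of $w$. Perturbation theory therefore applies.

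At first order we expand $O_i(x)$ in Eq. (9) about the defect. This gives $q_i\int_SO_i$, plus transverse derivatives of $O_i$, whose exponents exceed $p$. Every other new term contains a factor $qw^{-p}$ and at least one more small coupling, or is a remainder from Step 1. Hence

$$\begin{aligned}
w^p\,\hat u_j^{\rm new}&=x_j+o(1), && p_j<p,\\
w^p\,\hat u_i^{\rm new}&=u_i(\lambda^*)+q_i+o(1), && p_i=p .
\end{aligned} \tag{11}$$

The remainders are negative powers of $w$, up to logarithms, with coefficients that are smooth in $(x,q)$. They vanish together with their first derivatives, uniformly on bounded sets.

*Step 3: solving the equations.* The limit of the map (11) is affine and invertible, with its zero at $x_j=0$ and $q_i=-u_i(\lambda^*)$. By the inverse function theorem, the map has a nondegenerate zero nearby for every sufficiently large $w$. Fix such a $w$. The enlarged family $(\lambda,q)$ satisfies the hypothesis at the next exponent, which completes the induction.

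Any prescribed exponent $P$ is reached in finitely many steps. We treat first the faces, then the edges, then the corners. Where a modification ends on a defect of lower dimension, it changes only the fields of that defect and of still lower ones. These are tuned afterwards, with larger widths. By (A3), later steps do not disturb earlier ones. All widths are independent of $n$.

### B. The couplings for second order

For $p<2$, Eq. (10) restricts $\Psi$ to $\epsilon$, $T_{zz}$ and $\epsilon'$ on faces, and to $\epsilon$ on edges and corners. By (A4), only $J_{xy}$ and $D_x$ have to be changed. The changes are small, so the model stays ferromagnetic and cluster algorithms still apply.

On edges and corners, Eq. (10) admits no unwanted terms. Absorbing normalizations into the $q$'s, the modifications are

$$\begin{aligned}
\text{edge:}\quad &J_{xy}\to J_{xy}+q_0f_{w}+q_1\,\partial_bf_{w'},\\
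\text{corner:}\quad &J_{xy}\to J_{xy}+q_cf_{w''},
\end{aligned} \tag{12}$$

where the profiles are evaluated at the midpoints of the links.

On faces, the three couplings (3) can take the place of the first three parameters, as the data discussed in Sec. VI indicate. The next step adds $q_2\,\partial_z^2f_w$ to $J_{xy}$. The last step sets $D_x=D^*+q'f_{w'}(z)$ and moves $J_{xy}$ along $\beta_c(D)$. It needs one subtraction in $J_{xy}$, proportional to $q'\partial_z^2f_{w'}$. Terms with a single gradient are excluded by the reflection symmetry of the bulk lattice.

### C. Away from the critical point

Let $t=\beta_c-\beta$, and let $g(t)=t+bt^2+\dots$ be the thermal scaling field of the homogeneous model. We choose the bulk couplings such that

$$g(t_k)=2^{ky_t}g(t_0). \tag{13}$$

We stop coarsening when $\ell_K$ is of the order of the correlation length. Then $t_k=O(n^{-y_t})$. Here we consider observables supported in $\Omega_0$.

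The Jacobian in $(I_p)$ is invertible, so the solution of Sec. IV A extends smoothly to small $t$. A term $t^m$ in $u_j$ contributes with the exponent $p_j+my_t$, so a finite Taylor polynomial in $t$ suffices for each $P$.

For $P=2$ the relevant values are

$$p_0+y_t=1,\qquad (\Delta-1)+y_t=2,\qquad p_0+2y_t=2.587 .$$

Thus only $u_0$ needs a correction linear in $t$. This is the role of the slope of $\beta_{1,2}$ measured in Ref. [1]. Edges and corners keep their critical parameters.

In the bulk, the term $bt^2$ must be kept in Eq. (13). The linear relation used in Ref. [1] leaves an error $n^{-y_t}=n^{-1.587}$. The term $t\epsilon'$ has exponent $2.417$ and can be dropped.

### D. Many levels

Let each $\Omega_k$ have a diameter of at most a fixed multiple of $\ell_k$. Let the observable, including any objects, be supported in $\Omega_0$, and let the system be even outside. Suppose that all nonzero defect and bulk corrections have exponent at least $p$. Each level is then a perturbation of strength $O(n^{-p})$ at its own scale $\ell_k$.

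Seen from level $k$, the observable is a sum of local operators $O_\alpha$ with coefficients of order $\ell^{\Delta_\alpha}$. The identity cancels in normalized expectation values, and odd operators have zero expectation value. By scaling, level $k$ changes $\langle O_\alpha\rangle$ by $O(n^{-p}\ell_k^{-\Delta_\alpha})$. The lowest even operator is $\epsilon$, so this level contributes $O(n^{-p}2^{-k\Delta})$.

Higher orders do not spoil this decay. In radial quantization each level is a transfer operator with gap $\Delta\ln2$ in the even sector, perturbed by $O(n^{-p})$. The total error is therefore bounded by

$$C\,n^{-p}\sum_{k\ge0}\left(2^{-\Delta}+C'n^{-p}\right)^k=O(n^{-p}), \tag{14}$$

uniformly in $K$. The thermal coupling at level $k$ is $O(2^{-(K-k)y_t})$. It is summable over the levels and affects only the constant.

### E. Summary of the result

Under (A1)–(A4) we have obtained the following.

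1. For every $P$, finitely many local couplings, independent of $n$ and of the level, make the error caused by the sector boundaries $O(n^{-P})$.
2. The total error is $O(n^{-2})$ if the fields of Table I vanish and the temperature dependence is chosen as in Sec. IV C. These fields can be set to zero within the Hamiltonian (1), and none of the conditions can be omitted. There are $5+2+1=8$ conditions for nested boxes and $5+2\cdot2+6=15$ for arbitrary shapes.
3. For observables localized in the finest region, the bounds are uniform in the number of levels.

The spin-4 amplitude of the bulk is nonzero [14], so no tuning at the boundaries can raise the overall exponent above $\omega_{NR}=2.023$. The construction to higher order becomes useful once the bulk is improved further, as in Ref. [14].

The lattice of Sec. IV D has $O(n^3(K+1))$ sites, compared with order $8^Kn^3$ for the homogeneous one. Table II gives the cost of a prescribed error $\delta$.

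**Table II.** Generic error exponent and number of sites per level for lattices with edges and corners.

| Fields set to zero | Error | Sites per level |
|---|---|---|
| $u_0,u_1,u_T$ (couplings of Ref. [1]) | $n^{-0.413}$ | $\delta^{-7.27}$ |
| these and $e_0$ | $n^{-1.413}$ | $\delta^{-2.12}$ |
| all of Table I | $n^{-2}$ | $\delta^{-3/2}$ |

Asymptotically, one more digit of accuracy costs a factor of about $2\times10^7$ in sites in the first row, and a factor of $32$ in the last.

## V. Finite size scaling conditions

We now specify how the zeros found above can be located in a simulation. We use a critical torus of linear size $L$, in fine lattice units, with two lattice spacings. A subscript "hom" denotes the homogeneous lattice.

### A. Faces and the required precision

Take a fine and a coarse slab. By Sec. III C, there are five spin two-point functions $A_\alpha$, at points scaled with $L$, whose response matrix $M_{\alpha j}$ is invertible. This matrix is universal up to normalizations. Near the tuned point,

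$$A_\alpha-A_{\alpha,\rm hom}=\sum_jM_{\alpha j}\hat u_j+O(\hat u^2)+O(L^{-2}),\qquad \hat u_j=u_jL^{-p_j}. \tag{15}$$

The conditions $A_\alpha=A_{\alpha,\rm hom}$ therefore have a solution with

$$u_j=O(L^{p_j-2}). \tag{16}$$

On an adaptive lattice with $n\le L$, these residual fields cause errors $O\big(n^{-2}(n/L)^{2-p_j}\big)=O(n^{-2})$. A calibration at $L$ of order $n$ is thus enough, however many levels are used later. The same argument applies to the conditions below.

### B. Edges

Take a fine square prism of side $L/2$ that winds around an $L^3$ torus. It has four convex edges and no corners. Exchanging fine and coarse gives four concave edges.

A suitable observable is $R=Z_a/Z_p$, the ratio of the partition functions with antiperiodic and periodic boundary conditions in one direction. It can be measured with cluster algorithms [15]. To first order,

$$\delta\ln R=-\sum_S\sum_ju_j\int_S\left(\langle O_j\rangle_a-\langle O_j\rangle_p\right). \tag{17}$$

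In both ensembles, even operators have expectation values that do not depend on position. All derivative operators therefore drop out, in particular $e_1$.

Normalize $e_0$ as the equivalent increase $Q$ of $\beta$ along one column of fine sites. The four columns make up a fraction $4/L^2$ of the volume. With tuned faces,

$$R-R_{\rm hom}=\frac{4Q}{L^2}\,\frac{\partial R_{\rm hom}}{\partial\beta}\left[1+O(L^{1-\Delta})\right]+O(L^{-2}). \tag{18}$$

One measurement thus estimates the required correction $q_0\simeq-Q$. The condition $R=R_{\rm hom}$ fixes $q_0$ without knowledge of $e_1$.

This condition is monotonic for every finite $L$. Let $\eta_{xy}=\pm1$ be the sign of a link in the antiperiodic system. Then

$$\frac{\partial\ln R}{\partial J_{xy}}=\eta_{xy}\langle s_xs_y\rangle_a-\langle s_xs_y\rangle_p\le0 . \tag{19}$$

This follows from Ginibre's inequality [16]: for even single-site measures and $|J'|\le J$ on every link, $|\langle s_xs_y\rangle_{J'}|\le\langle s_xs_y\rangle_J$. Since $f\ge0$, the ratio $R$ is nonincreasing in $q_0$, and bisection applies.

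For the second condition, match the energy density to its homogeneous value on the fine side of the bisector, at a distance $\kappa L$ from the edge. By Eq. (8), its response to $e_1$ is nonzero for small $\kappa$. The two conditions have a triangular, invertible response matrix.

### C. Corners

Once faces and edges are tuned, Eq. (18) holds with $4/L^2$ replaced by $N_c/L^3$, where $N_c$ is the number of untuned corners. The following shapes introduce one new type of corner at a time:

- a fine cube, and a coarse cube;
- three fine blocks forming an L, and the complement of this shape;
- four fine blocks forming a star, and four forming a path.

The single condition $R=R_{\rm hom}$, applied to each in turn, fixes all six corner couplings.

## VI. Benchmark: The planar boundary

The data of Ref. [1] test the face operators of Table I. That study used the ratios $V_i=\langle M_i^4\rangle/\langle M_i^2\rangle^2$ of the magnetization in the fine ($i=1$) and the coarse ($i=2$) half, with homogeneous value $\bar V$. The correlation between the halves was used to fix $\beta_{1,2}$.

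For $c_{1,b}=c_{2,b}=1$, the leading remaining field is $u_1$. Its operator is odd under exchange of the halves. It therefore shifts $V_1$ and $V_2$ in opposite directions and gives

$$R_V\equiv V_1/V_2-1\propto L^{-(\Delta-1)}=L^{-0.412625}. \tag{20}$$

This explains the exponent of about $0.4$ that was fitted in Ref. [1].

On the line in the $(c_{1,b},c_{2,b})$ plane where $R_V$ vanishes, $u_1=0$. The leading field is then $u_T$, so $V_1-\bar V\propto L^{-1}$. Table III shows the published values multiplied by the predicted powers. Each column is consistent with a constant.

**Table III.** Data of Ref. [1], rescaled without any fitted exponent. The pairs give $(c_{1,b},c_{2,b})$.

| $L$ | $L^{\Delta-1}R_V$ at $(1,1)$ | $L(V_1-\bar V)$ at $(1,0.843)$ | $L(V_1-\bar V)$ at $(1.128,1)$ |
|---|---|---|---|
| 32 | 0.1095(8) | 0.166(10) | −0.189(10) |
| 64 | 0.1113(33) | 0.160(26) | −0.179(26) |
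| 128 | 0.1088(37) | 0.269(77) | −0.243(64) |

The last two columns have opposite signs, so $u_T$ changes sign along the line. This identifies the couplings (3) as the common zero of $u_0$, $u_1$ and $u_T$, and explains why three couplings were needed.

At that point the leading field is $u_2$. The finite size estimate of $\beta_{1,2}$ should then converge as $L^{-\Delta+(\Delta-2)}=L^{-2}$. This is the exponent of one of the fits in Ref. [1], which has $\chi^2/{\rm d.o.f.}=0.36$.

## VII. Conclusions and outlook

We have extended the planar construction of Ref. [1] to sectors with edges and corners and to any number of levels. The boundaries can be improved to arbitrary order. A minimal set of conditions reduces the error from $n^{-0.413}$ to $n^{-2}$, essentially the accuracy of the improved bulk model.

Three limitations remain. First, the argument shows that sufficiently wide profiles work, but it does not give the smallest usable widths or the prefactor of the error. Second, the published data test only the faces, so the edge and corner part of (A2) has not been checked numerically. Third, we have not treated physical walls that cross a sector boundary.

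The natural first simulation is the determination of $q_0$ for the convex edge from Eq. (18). Together with the couplings (3), this one number would raise the error exponent of nested boxes from $0.413$ to $1.413$.
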